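\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RSet}{{\mathtt{R}}}
\newcommand{\RUSM}{\texttt{RegularizedUSM}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{Tight Bounds for Maximizing the Sum of a Submodular\\ and a Linear Function}
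\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a non-negative submodular function $f$ and a linear function $\ell$ over $n$ elements, an $(\alpha,\beta)$-approximation algorithm finds a set whose value under $f+\ell$ is at least $\max_S [\alpha f(S)+\beta \ell(S)]$. A constant $\alpha$ can be obtained together with $\beta=1$ when $f$ is monotone or when all the coefficients of $\ell$ have the same sign. Whether this is possible in general has been open, and the best hardness result only excludes $\alpha \geq 0.408$~\cite{qi}. We show that it is not possible, and that the best coefficient obtainable in polynomial time for $\beta = 1$ is $\alpha = (2\omega \pm o(1))/\ln n$, where $\omega \approx 0.567$ solves $\omega=e^{-\omega}$. We also show that the best coefficient for a constant $\beta<1$ is $(2\omega \pm o(1))/\ln\frac{1}{1-\beta}$ as $\beta \to 1$, which improves exponentially over the known algorithms.
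\end{abstract}

\section{Introduction}

Sums of a non-negative submodular function $f$ and a linear function $\ell$ arise whenever the elements of a solution carry prices, or a submodular objective is regularized. Such a sum can be negative, and therefore, it admits no multiplicative approximation. The accepted alternative is to treat the two summands separately. An algorithm guarantees \emph{$(\alpha,\beta)$-approximation} if its output $S$ obeys
\[
    \bE[f(S)+\ell(S)] \geq \alpha \cdot f(S^*)+\beta \cdot \ell(S^*)
\]
for every set $S^*$. The central case is $\beta=1$, in which nothing is lost in the linear part. This case is an approximate version of a demand query.

Guarantees of this form originate in the work of Sviridenko et al.~\cite{svw}, who obtained (up to a small error) the optimal $(1-1/e,1)$-approximation for a \emph{monotone} $f$ and an arbitrary $\ell$. Simpler and faster algorithms were later found by Feldman~\cite{feldman} and Harshaw et al.~\cite{harshaw}. For a non-monotone $f$, the optimal coefficient in the absence of $\ell$ is $1/2$~\cite{bfns15,fmv}, and a constant coefficient survives as long as $\ell$ has a single sign. Specifically, Lu et al.~\cite{lu} got $(1/e-\eps,1)$-approximation for a non-positive $\ell$, and Qi~\cite{qi} got $(0.385,1)$-approximation both for a non-positive $\ell$ and for a non-negative $\ell$.

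Much less is known when $f$ is non-monotone and $\ell$ has coefficients of both signs. This general problem was introduced by Bodek \& Feldman~\cite{bf} under the name Regularized Unconstrained Submodular Maximization (\RUSM), and their algorithm obtains $\alpha \approx \beta(1-\beta)/(1+\beta)$. Qi~\cite{qi} improved this to $(\frac{te^{-t}}{t+e^{-t}}-\eps,\frac{t}{t+e^{-t}})$-approximation for every $t \geq 0$. When $\beta$ is close to $1$, the last guarantee is $\alpha \approx (1-\beta)\ln\frac{1}{1-\beta}$, which again vanishes at $\beta=1$. On the hardness side, Qi ruled out $(0.408,1)$-approximation using the symmetry gap framework of Vondr\'ak~\cite{vondrak}. He left open whether $(\alpha,1)$-approximation is possible for any constant $\alpha>0$.

We answer this question in the negative, and determine the rate at which $\alpha$ must vanish, including the leading constant. Let $n$ be the size of the ground set, let $\omega \approx 0.567$ be the solution of $\omega=e^{-\omega}$, and for $\beta \in [0,1]$ let
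\[
    D \triangleq \min\Big\{n, \frac{1}{1-\beta}\Big\} \enspace.
\]
In particular, $D=n$ when $\beta=1$.

\begin{theorem} \label{thm:hardness}
For every constant $\eps>0$, the following holds whenever $D$ is large enough. Every (even randomized) algorithm that guarantees $(\frac{2\omega+\eps}{\ln D},\beta)$-approximation for \RUSM{} on ground sets of size $n$ must make more than $\exp(\frac{n}{D}\ln^2 D) \geq n^{\ln n}$ value oracle queries.
\end{theorem}

\begin{theorem} \label{thm:algorithm}
For every constant $\eps>0$, there is a randomized polynomial time algorithm for \RUSM{} that, given $\beta$, guarantees $(\frac{2\omega-\eps}{\ln D},\beta)$-approximation whenever $D$ is large enough.
\end{theorem}

For a constant $\beta<1$, the query bound of Theorem~\ref{thm:hardness} is exponential in $n$. Both theorems are asymptotic in $D$, and we do not determine the exact value of $\alpha$ for a moderate $\beta$ such as $1/2$.

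The proof of Theorem~\ref{thm:algorithm} also yields a rounding scheme. Let $f^+(\vx)$ be the largest expected value of $f$ under a distribution whose marginals are $\vx$. Chekuri \& Livanos~\cite{cl} showed that independent rounding recovers, in the worst case, a $\Theta(1-\|\vx\|_\infty)$ fraction of $f^+(\vx)$. Correlated rounding does exponentially better, even without looking at $f$.

\begin{corollary} \label{cor:rounding}
For every constant $\eps>0$, every large enough number $D$ and every $\vx \in [0,1-1/D]^N$, there is a random set $S$ with marginals exactly $\vx$ such that $\bE[f(S)] \geq \frac{2\omega-\eps}{\ln D} \cdot f^+(\vx)$ for every non-negative submodular function $f$ over $N$.
\end{corollary}

\paragraph{Techniques.} Our starting point is the recent $8/17$ hardness of Feldman \& Kuhnle~\cite{fk} for a matroid constraint. Building on the arcs of~\cite{vondrak} and the directed hyperedges of Oveis Gharan \& Vondr\'ak~\cite{ov}, they superimpose directed hyperedges of different sizes. The weights are balanced so that the optimal solution profits from hyperedges of every kind, while a symmetric solution has to choose between the kinds. We apply this idea with logarithmically many sizes, and use $\ell$ to force the choice. To hide the optimal solution, we use a planted random set as in~\cite{fmv,sf}.

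Our algorithm hedges over all the sizes by following a random staircase of fractional solutions. It uses the reduction of Pedramfar \& Aggarwal~\cite{pa} to online linear optimization, which underlies also the recent algorithms of~\cite{ad,al} for down-closed constraints. Like Aggarwal \& Du~\cite{ad}, we combine this reduction with the exponential path of Measured Continuous Greedy~\cite{fns} and with the greedy vectors of Edmonds~\cite{edmonds}. The new ingredient is the staircase and the telescoping argument along it.

\paragraph{Paper Structure.} Section~\ref{sec:preliminaries} contains definitions and a reformulation of the problem. Section~\ref{sec:symmetric} presents a simple symmetric instance with a logarithmic gap, and Section~\ref{sec:hardness} develops it into a proof of Theorem~\ref{thm:hardness}. Theorem~\ref{thm:algorithm} and Corollary~\ref{cor:rounding} are proved in Section~\ref{sec:algorithm}.

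\section{Preliminaries} \label{sec:preliminaries}

Section~\ref{ssc:definitions} recalls standard definitions, Section~\ref{ssc:two_sided} describes the change of variables used by both our proofs, and Section~\ref{ssc:notation} collects the remaining notation.

\subsection{Problem Related Definitions} \label{ssc:definitions}

\paragraph{Set Functions.} Let $N$ be a ground set of size $n$. Given $f\colon 2^N \to \bR$, a set $S$ and distinct elements $u,v \notin S$, the corresponding \emph{second difference} of $f$ is
\[
    f(S \cup \{u,v\})-f(S \cup \{u\})-f(S \cup \{v\})+f(S) \enspace.
\]
The function $f$ is \emph{submodular} if all its second differences are non-positive. A function $\ell$ is \emph{linear} if $\ell(S)=\sum_{u \in S}\ell_u$ for some real coefficients $\ell_u$. For $\vx \in [0,1]^N$, we write $\RSet(\vx)$ for a set obtained by picking each element $u$ independently with probability $x_u$. The \emph{multilinear extension} of $f$ is $F(\vx) \triangleq \bE[f(\RSet(\vx))]$. We need the following known lemma.

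\begin{lemma}[Lemma~2.2 of~\cite{bfns14}] \label{lem:sampling}
If $f$ is non-negative and submodular, and a random set $R$ includes every element with probability at most $p$, then $\bE[f(R)] \geq (1-p) f(\varnothing)$.
\end{lemma}

\paragraph{Oracles.} An algorithm for \RUSM{} gets the coefficients of $\ell$ explicitly, and may query a \emph{value oracle} for $f(S)$ at any set $S$. In our time bounds, arithmetic operations on real numbers, exponentiation and sampling from an interval have unit cost.

\subsection{Two-Sided Functions} \label{ssc:two_sided}

It is convenient to describe a solution by its symmetric difference with a set maximizing $\ell$. This turns $\ell$ into a non-negative cost, and turns $f$ into a function of the following kind.

\begin{definition}[Two-sided function]
Let $N$ be partitioned into two \emph{sides} $A$ and $B$. A function $h\colon 2^N \to \bR$ is two-sided if its second differences are non-positive when $u$ and $v$ belong to the same side, and non-negative otherwise.
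\end{definition}

\begin{observation} \label{obs:flip}
Let $h(Z) \triangleq f(Z \sd B)$. Then, $h$ is two-sided if and only if $f$ is submodular. Moreover, if the coefficients of $\ell$ are non-positive on $A$ and non-negative on $B$, then $\ell(Z \sd B)=\ell(B)-c(Z)$, where $c$ is the linear function with the coefficients $c_u=|\ell_u|$.
\end{observation}
\begin{proof}
The second difference of $h$ for $Z,u,v$ is $(-1)^{|\{u,v\} \cap B|}$ times the second difference of $f$ for $(Z \sd B) \setminus \{u,v\},u,v$. Additionally, $\ell(Z \sd B)=\ell(B)-\ell(Z \cap B)+\ell(Z \cap A)$.
\end{proof}

\subsection{Additional Notation} \label{ssc:notation}

We write $\one_S$ for the characteristic vector of a set $S$, $\one[\cdot]$ for the indicator of a condition, and $\vee$ for the coordinate-wise maximum. Inequalities between vectors are coordinate-wise. An $o(1)$ term vanishes as $D \to \infty$, uniformly in $n$ and $\beta$. We often use the equality $\ln(1/\omega)=\omega$.

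\section{Symmetric Instance} \label{sec:symmetric}

In this section, we present the instance that explains why the loss is logarithmic. The later proofs do not formally rely on it. Fix an integer $d \geq 1$, and let the ground set consist of $A=\{a_i \mid i \in [2^d]\}$ and $B=\{b_i \mid i \in [2^d]\}$. For every $0 \leq j \leq d$, split $[2^d]$ into $2^{d-j}$ intervals of length $2^j$, and let $\mathcal{Q}$ be the collection of all these intervals. We define
\[
    f(S) \triangleq \sum_{Q \in \mathcal{Q}} \one[\exists_{i \in Q}\; a_i \in S] \cdot \one[\exists_{i \in Q}\; b_i \notin S]
    \qquad\text{and}\qquad
    \ell(S) \triangleq 4|S \cap B|-4|S \cap A| \enspace.
\]
Every term of $f$ is the cut function of a directed hyperedge, and thus, $f$ is non-negative and submodular (see, e.g., the proof of Observation~3.1 in~\cite{fk}). One integral solution profits from all the sizes at once.

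\begin{observation} \label{obs:simple_opt}
The set $S^*=\{a_1\} \cup (B \setminus \{b_1\})$ obeys $f(S^*)=d+1$ and $\ell(S^*)=\ell(B)-8$.
\end{observation}
\begin{proof}
The term of $Q$ is $1$ exactly when $1 \in Q$, and $S^*$ differs from $B$ in two elements.
\end{proof}

The instance is invariant under the automorphisms of the binary tree formed by $\mathcal{Q}$. Accordingly, a vector $\vx \in [0,1]^{A \cup B}$ is \emph{symmetric} if it takes a single value $a$ on $A$ and a single value $b$ on $B$.

\begin{lemma} \label{lem:simple_symmetric}
Every symmetric vector $\vx$ obeys $F(\vx)+\sum_u \ell_u x_u \leq \ell(B)$.
\end{lemma}
\begin{proof}
Let $p=\max\{a,1-b\}$. The linear part is at most $\ell(B)-4 \cdot 2^d p$. If $p=0$, then $F(\vx)=0$. Otherwise, by the union bound,
\[
    F(\vx) \leq \sum_{j=0}^d 2^{d-j}\min\{1,2^jp\}^2 = 2^d p \cdot \sum_{j=0}^d \min\Big\{2^jp,\frac{1}{2^jp}\Big\} \leq 4 \cdot 2^d p \enspace,
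\]
where the last inequality holds since the sum splits into two geometric series, each of value at most $2$.
\end{proof}

Comparing the last two claims, and plugging in $\ell(B)=4 \cdot 2^d$, gives the promised gap.

\begin{corollary}
If $(1-\beta)2^d \leq 1$ and some symmetric vector has a value of at least $\alpha f(S^*)+\beta\ell(S^*)$, then $\alpha \leq 12/(d+1)$.
\end{corollary}

\noindent\textbf{Remark.} Consider the function $h(Z)=f(Z \sd B)$ at a set $Z$ of $s$ random elements of $A$ and $t$ random elements of $B$, and let $\mu=\log_2\max\{s,t\}$. Roughly speaking, adding $a_1$ to $Z$ gains $\mu-\log_2 s$, adding $b_1$ gains $\mu-\log_2 t$, and adding both gains a further $d-\mu$. The next section keeps these three quantities, and makes the value of $Z$ itself as small as they allow.

\section{Hardness with the Optimal Constant} \label{sec:hardness}

In this section, we prove Theorem~\ref{thm:hardness}. Since we have to control the size of the ground set, we construct the hard distribution directly instead of invoking the symmetry gap framework. Fix a constant $\delta \in (0,1)$, assume that $D$ is large enough given $\delta$, and let
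\[
    L \triangleq \ln D \enspace, \quad
    T \triangleq \frac{8}{\delta^2} \enspace, \quad
    M \triangleq \frac{D}{L^{12}} \enspace, \quad
    \eta \triangleq \frac{1}{\lceil L^2 \rceil} \quad\text{and}\quad
    k \triangleq \frac{1}{\eta}\Big\lceil \frac{nL^5}{D} \Big\rceil \enspace.
\]
Notice that $k$ and $\eta k$ are integers, and that $nL^7/D \leq k \leq 2nL^7/D$.

We work with continuous functions over boxes, whose variables are divided into \emph{left} and \emph{right} ones (separated by a semicolon). We call such a function \emph{two-sided} if its increment due to increasing any one variable by a fixed amount is non-increasing in all the variables of the same side (including this variable), and non-decreasing in all the variables of the other side. This is a condition on pairs of variables, it is symmetric in the two members of the pair, and it is preserved by addition.

\subsection{The Core Function}

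For $s,t \in [T,M]$, let
\[
    G_0(s,t) \triangleq
    \begin{cases}
        t(1+\ln(s/t)) & \text{if $t/s \leq \omega$} \enspace,\\
        \omega(s+t) & \text{if $\omega \leq t/s \leq 1/\omega$} \enspace,\\
        s(1+\ln(t/s)) & \text{if $t/s \geq 1/\omega$} \enspace.
    \end{cases}
\]
This function is symmetric and continuously differentiable. In the three cases, $\partial_s G_0$ is equal to $t/s$, $\omega$ and $\ln(t/s)$, respectively. Hence, $\partial_s G_0$ is a non-decreasing function of $t/s$, and it is at least $\max\{0,\ln(t/s)\}$. We also have $G_0(s,t) \leq \omega(s+t)$ everywhere, because the tangent of the logarithm at $1/\omega$ gives $1+\ln z \leq \omega z+\omega$. Consequently, the function
\[
    G(s,t) \triangleq G_0(s,t)+\delta\big(s+t+\sqrt{st}\big)-(2\omega+3\delta)T
\]
is increasing, vanishes at $(T,T)$ and obeys
\begin{equation} \label{eq:G}
    0 \leq G(s,t) \leq (\omega+\tfrac{3}{2}\delta)(s+t-2T) \enspace.
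\end{equation}

Next, we need a smooth substitute for $\ln\max\{s,t\}$. Let $r \triangleq 1/\delta$ and $\mu(s,t) \triangleq \delta\ln E(s,t)$, where
\[
    E(s,t) \triangleq s^r+t^r-(st/M)^r = M^r\big[1-(1-(s/M)^r)(1-(t/M)^r)\big] \enspace.
\]
The function $\mu$ is non-decreasing in both variables, and
\begin{equation} \label{eq:mu}
    \ln\max\{s,t\} \leq \mu(s,t) \leq \min\{\ln M,\ \delta+\ln\max\{s,t\}\} \enspace.
\end{equation}
The \emph{core function} is defined for $s,t \in [T,M]$ and $x,y \in [0,1]$ by
\[
    \phi(s,x;t,y) \triangleq G(s,t)+x(\mu-\ln s)+y(\mu-\ln t)+xy(\ln M-\mu) \enspace,
\]
where $\mu$ stands for $\mu(s,t)$. All four terms are non-negative, and $\phi$ is unchanged when its sides are swapped.

\begin{lemma} \label{lem:core}
The function $\phi$ is two-sided and non-decreasing in $s$ and $t$. Furthermore,
\begin{enumerate}
    \item[(a)] if $s=M$, then $\partial_x\phi=0$, and
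    \item[(b)] if $x=0$, then $\partial_x\phi \leq \partial_s\phi+Ly$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi \triangleq s \cdot \partial_s\mu=1-t^r/E \in [0,1]$. The derivative
\[
    \partial_x\phi=(1-y)\mu+y\ln M-\ln s
\]
is independent of $x$, non-increasing in $s$ (since $\pi \leq 1$), and non-decreasing in $t$ and $y$. This handles all the pairs of variables that include $x$, and by symmetry, also those that include $y$. It also proves (a), since $\mu(M,t)=\ln M$.

By symmetry, it remains to consider the pairs $(s,s)$ and $(s,t)$. Denoting $q=x+y-xy \in [0,1]$, we have
\[
    \partial_s\phi=\partial_s G_0+\delta+P \enspace, \qquad\text{where}\qquad
    P \triangleq \frac{\delta}{2}\sqrt{\frac{t}{s}}+\frac{q\pi-x}{s} \enspace.
\]
We already know that $\partial_s G_0$ is non-increasing in $s$ and non-decreasing in $t$. To see that the same is true for $P$, note that $s \cdot \partial_s\pi=r\pi(1-\pi) \leq r$, that $t \cdot \partial_t\pi=-rs^rt^r/E^2 \geq -r$, and that $\frac{\delta}{4}\sqrt{st} \geq \frac{\delta T}{4}=2r$. Thus,
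\begin{align*}
    s^2 \cdot \partial_s P &= -\tfrac{\delta}{4}\sqrt{st}+qs \cdot \partial_s\pi-q\pi+x \leq -2r+r+1 \leq 0 \enspace,\\
    st \cdot \partial_t P &= \tfrac{\delta}{4}\sqrt{st}+qt \cdot \partial_t\pi \geq 2r-r \geq 0 \enspace.
\end{align*}
Monotonicity holds since $\partial_s\phi \geq \delta-1/T>0$. Finally, if $x=0$, then $P \geq 0$, and \eqref{eq:mu} yields
\[
    \partial_s\phi \geq \max\{0,\ln(t/s)\}+\delta \geq \mu-\ln s = \partial_x\phi-y(\ln M-\mu) \geq \partial_x\phi-Ly \enspace. \qedhere
\]
\end{proof}

\subsection{Hiding the Optimal Solution}

Partition $N$ into sides $A$ and $B$ of sizes $\lceil n/2 \rceil$ and $\lfloor n/2 \rfloor$. Let $A^* \subseteq A$ and $B^* \subseteq B$ be uniformly random subsets of size $k$. These subsets play the roles of $a_1$ and $b_1$. We describe a set $Z \subseteq N$ by three left variables
\[
    a \triangleq \frac{|Z \cap (A \setminus A^*)|}{k} \enspace, \qquad
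    x_1 \triangleq \min\Big\{\frac{|Z \cap A^*|}{k},\eta\Big\} \enspace, \qquad
    x_2 \triangleq \frac{|Z \cap A^*|}{k}-x_1
\]
and three right variables $b,y_1,y_2$, which are defined in the same way using $B$ and $B^*$.

We would like the first $\eta k$ elements of $A^*$ to look like ordinary elements, and only the later ones to affect the variable $x$ of $\phi$. On its own, this might make the later elements more valuable than the first ones, which violates submodularity. The following correction term prevents that. Let
\[
    \psi \triangleq L \cdot [\tau U+(1-\tau)y_2V] \enspace,
\]
where
\[
    \tau \triangleq \min\Big\{1,\frac{\eta(b+y_1)}{M}\Big\} \enspace, \qquad
    U \triangleq 2M+\min\{a+x_1,3M\} \enspace, \qquad
    V \triangleq \min\Big\{x_1+\frac{\eta a}{M},2\eta\Big\} \enspace.
\]
Let $\psi',\tau',U',V'$ be obtained from these expressions by swapping $(a,x_1,x_2)$ with $(b,y_1,y_2)$. For $a,b \geq 0$, $x_1,y_1 \in [0,\eta]$ and $x_2,y_2 \in [0,1]$, we now define
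\[
    \Phi(a,x_1,x_2;b,y_1,y_2) \triangleq \phi(s,x_2;t,y_2)+\psi+\psi' \enspace,
\]
where $s=\min\{M,T+a+x_1\}$ and $t=\min\{M,T+b+y_1\}$. Finally, $h(Z)$ is the value of $\Phi$ at the six variables describing $Z$. Note that $0 \leq \Phi \leq O(ML) \leq D$.

\begin{observation} \label{obs:Phi}
The function $\Phi$ is two-sided.
\end{observation}
\begin{proof}
Since $\phi$ is concave and non-decreasing in $s$, it is a concave function of $a+x_1$. This handles the pairs of variables within $\{a,x_1\}$, and similarly, within $\{b,y_1\}$. For all the other pairs, the condition is inherited from Lemma~\ref{lem:core} because $s$ and $t$ are non-decreasing in their arguments.

By symmetry, it remains to consider $\psi$. For fixed right variables, $\psi$ is a non-negative combination of $U$ and $V$, and each of these is a concave function of a linear form with non-negative coefficients. This handles the pairs of left variables. For the other pairs, write $\psi/L=\tau(U-y_2V)+y_2V$. The pairs of right variables obey the condition since $\tau$ is a concave non-decreasing function of $b+y_1$, and both $U-y_2V$ and $V$ are non-negative. For the mixed pairs, we need $(1-\tau)V$ and $U-y_2V$ to be non-decreasing in $a$ and $x_1$. This is clear for the first expression. For the second, note that when $a \leq 2M$ the slopes of $U$ are $1$ and those of $V$ are at most $1$, while for $a \geq 2M$ the function $V$ is constant.
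\end{proof}

\begin{lemma} \label{lem:h_two_sided}
The set function $h$ is two-sided.
\end{lemma}
\begin{proof}
Adding an element to $Z$ increases exactly one of the six variables by $1/k$. When two elements are added, the variable affected by each of them does not depend on their order, unless both are in $A^*$ and $|Z \cap A^*|=\eta k-1$ (or the same happens for $B^*$). Thus, Observation~\ref{obs:Phi} handles all the second differences other than these. In the exceptional case, the first added element raises $x_1$ to $\eta$, and the second one raises $x_2$ from $0$. As $\Phi$ is concave in $x_1$ and linear in $x_2$, it suffices to show that
\begin{equation} \label{eq:kink}
    \partial_{x_2}\Phi \leq \partial^-_{x_1}\Phi \qquad \text{whenever $x_1=\eta$ and $x_2=0$} \enspace,
\end{equation}
where $\partial^-$ is the left derivative. We prove this separately for $\psi'$ and for $\phi+\psi$. Both are non-decreasing in $x_1$ when $x_2=0$.

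If $\tau'=1$, then $\partial_{x_2}\psi'=0$. Otherwise,
\[
    \partial_{x_2}\psi' \leq LV' \leq 2L\eta \leq L\eta U'/M=\partial^-_{x_1}\psi' \enspace.
\]
Similarly, if $s=M$, then $\partial_{x_2}(\phi+\psi)=0$ by Lemma~\ref{lem:core}(a). Otherwise, $a<M$, and so both $U$ and $V$ have slope $1$ in $x_1$. Hence, $\partial^-_{x_1}\psi=L[\tau+(1-\tau)y_2] \geq Ly_2$. Since $\psi$ is independent of $x_2$, Lemma~\ref{lem:core}(b) completes the proof of~\eqref{eq:kink}.
\end{proof}

The planted sets form a valuable solution.

\begin{observation} \label{obs:planted}
It holds that $h(A^* \cup B^*) \geq (1-o(1))L$.
\end{observation}
\begin{proof}
For this set, $x_2=y_2=1-\eta$ and $s=t=T+\eta$. By~\eqref{eq:mu}, the last term of $\phi$ is at least $(1-\eta)^2(\ln M-\ln(T+1)-1)$, and $\ln M=L-12\ln L$.
\end{proof}

Our next goal is to show that an algorithm is unlikely to distinguish $h$ from
\[
    \bar h(Z) \triangleq \Phi(|Z \cap A|/k,0,0;\ |Z \cap B|/k,0,0) \enspace,
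\]
which is a non-negative two-sided function that does not depend on $A^*$ and $B^*$. Let $p \triangleq \omega+2\delta$.

\begin{lemma} \label{lem:typical}
Every fixed set $Z \subseteq N$ obeys $\bar h(Z) \leq p|Z|/k$ and $\Pr[h(Z) \neq \bar h(Z)] \leq 2\exp(-\frac{nL^3}{4D})$.
\end{lemma}
\begin{proof}
When $x_2=y_2=0$, we have
\begin{equation} \label{eq:flat}
    \Phi=G(s,t)+L(\tau U+\tau'U') \enspace.
\end{equation}
Since $U,U' \leq 5M$, Inequality~\eqref{eq:G} gives $\bar h(Z) \leq (\omega+\frac{3}{2}\delta+5L\eta)|Z|/k \leq p|Z|/k$.

Call $Z$ \emph{left-typical} if $x_2=0$ or $a \geq M/\eta$, and define \emph{right-typical} analogously. If $a \geq M/\eta$, then $s=M$ and $\tau'=1$, which makes $\Phi$ independent of $x_2$ by Lemma~\ref{lem:core}(a). Hence, if $Z$ is typical on both sides, then $h(Z)$ is given by~\eqref{eq:flat}. That expression depends on the left variables only through $\min\{a+x_1,M/\eta\}$, which for a left-typical set is equal to $\min\{|Z \cap A|/k,M/\eta\}$. The same holds on the right, and therefore, $h(Z)=\bar h(Z)$.

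It remains to bound the probability that $Z$ is not left-typical, as the other side is analogous. This event is possible only if $|Z \cap A| \leq k(M/\eta+1) \leq 4n/(\eta L^5)$. Since each side has at least $n/3$ elements, we then have $|Z \cap A|/|A| \leq 12/(\eta L^5) \leq \eta/2$. The event also requires $|Z \cap A^*|/k>\eta$. By Hoeffding's inequality for sampling without replacement~\cite{hoeffding}, the mean of $k$ samples from a $\{0,1\}$-valued population exceeds its expectation by $\eta/2$ with probability at most $e^{-k\eta^2/2}$. The lemma follows since $k\eta^2 \geq nL^3/(2D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $f(S) \triangleq h(S \sd B)$, and let $\ell_u$ be $-p/k$ on $A$ and $p/k$ on $B$. By Observation~\ref{obs:flip} and Lemma~\ref{lem:h_two_sided}, this is an instance of \RUSM{} in which the value of $Z \sd B$ is $h(Z)-p|Z|/k+\ell(B)$.

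Consider an algorithm making at most $\exp(nL^2/D)$ queries, and fix its random choices. When it is executed with $\bar h$ instead of $h$, its queries and output do not depend on $A^*$ and $B^*$. By Lemma~\ref{lem:typical} and the inequality $n \geq D$, the functions $h$ and $\bar h$ agree on all these sets, except with probability at most $4\exp(L^2-L^3/4)=o(1/D)$. When they agree, the algorithm has the same output given $h$, and the value of this output is at most $\ell(B)$. Since $h \leq D$, there is a choice of $A^*$ and $B^*$ for which the expected value of the algorithm is at most $\ell(B)+o(1)$.

On the other hand, $(1-\beta)\ell(B) \leq pn/(kD)=o(1)$. Thus, by Observation~\ref{obs:planted}, the set $S^*=(A^* \cup B^*) \sd B$ obeys
\[
    \alpha f(S^*)+\beta\ell(S^*) \geq \alpha(1-o(1))L+\ell(B)-2p-o(1) \enspace.
\]
If the algorithm guarantees $(\alpha,\beta)$-approximation, we get $\alpha L \leq 2\omega+4\delta+o(1)$. The theorem follows by setting $\delta=\min\{\eps,1\}/5$. The inequality $\frac{n}{D}\ln^2D \geq \ln^2 n$ in its statement holds since $(\ln^2 z)/z$ decreases for $z \geq e^2$.
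\end{proof}

\section{Matching Algorithm} \label{sec:algorithm}

In this section, we prove Theorem~\ref{thm:algorithm}. Section~\ref{ssc:staircase} converts any vector $\vx$ into a list of fractional solutions that is good up to a linear error term, and Section~\ref{ssc:learning} chooses $\vx$ so that this term becomes negligible.

\subsection{The Random Staircase} \label{ssc:staircase}

Let $h$ be a non-negative two-sided function with sides $A$ and $B$, and let $H$ be its multilinear extension. Averaging second differences gives two properties of $H$. First, for every side $C$ and vector $\vz$, the function $S \mapsto H(\vz \vee \one_S)$ is non-negative and submodular on the subsets of $C$. Second, $\partial_u\partial_v H \geq 0$ when $u$ and $v$ belong to different sides.

Fix a constant $\delta \in (0,0.1]$ and a vector $\vx \in [0,1]^{A \cup B}$. In this subsection, $D$ can be any number that is at least $1$. Let $\xi_1,\xi_2,\dotsc$ be independent and uniform in $[\delta,\omega]$, and define the \emph{scales} $\lambda_0 \triangleq D$ and $\lambda_j \triangleq \xi_j\lambda_{j-1}$. Let $J$ be the first index for which $\lambda_{J-1} \leq \delta$. Then,
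\begin{equation} \label{eq:J}
    2 \leq J \leq 2+\ln(D/\delta)/\omega \qquad\text{and}\qquad \delta^3<\lambda_J \leq \delta \enspace.
\end{equation}
Let $C_j$ be $B$ for an even $j$ and $A$ for an odd $j$. We define a vector $\vy^j$ supported on $C_j$ by $\vy^0 \triangleq \one_B$ and
\[
    y^j_u \triangleq
    \begin{cases}
        1 & \text{if $\lambda_{j-1}x_u>\delta$} \enspace,\\
        1-e^{-\lambda_jx_u} & \text{otherwise}
    \end{cases}
    \qquad \forall\; j \geq 1,\ u \in C_j \enspace.
\]
The \emph{staircase} consists of the points $\vz^j \triangleq \vy^j+\vy^{j+1}$ for $0 \leq j \leq J$. Since the scales decrease, $\vy^{j+1} \leq \vy^{j-1}$. Hence, $\vz^j \leq \vz^{j-1}$, and these two points agree on $C_j$.

Fix a set $O \subseteq A \cup B$, and for a side $C$ let $\Delta_C(\vz) \triangleq H(\vz \vee \one_{O \cap C})-H(\vz)$. The difficulty in the analysis is that the two parts of $O$ may be worth much more together than separately. The next lemma charges this surplus to the steps of the staircase.

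\begin{lemma} \label{lem:telescope}
It always holds that
\[
    (1-\delta)^2h(O) \leq H(\vz^J)+\sum_{j=0}^{J}\Delta_{C_{j+1}}(\vz^j)-\sum_{j=1}^{J-1}\Delta_{C_j}(\vz^j) \enspace.
\]
\end{lemma}
\begin{proof}
Denote the surplus at $\vz$ by $I(\vz) \triangleq H(\vz \vee \one_O)-H(\vz)-\Delta_A(\vz)-\Delta_B(\vz)$. For either side $C$,
\[
    I(\vz)+\Delta_C(\vz)=H(\vz \vee \one_O)-H(\vz \vee \one_{O \setminus C}) \enspace.
\]
This is the gain from raising coordinates of $C$, and so it is non-decreasing in the coordinates of $\vz$ outside of $C$. Applying this to $\vz^j \leq \vz^{j-1}$ and $C=C_j$ gives
\[
    I(\vz^j)-I(\vz^{j-1}) \leq \Delta_{C_j}(\vz^{j-1})-\Delta_{C_j}(\vz^j) \qquad \forall\; 1 \leq j \leq J \enspace.
\]
Additionally, $I(\vz^0)=0$ because $\vz^0$ is $1$ on all of $B$. Summing the above inequalities, and adding $H(\vz^J)+\Delta_{C_J}(\vz^J)+\Delta_{C_{J+1}}(\vz^J)$ to both sides, shows that $H(\vz^J \vee \one_O)$ is at most the right hand side of the lemma. Finally, no coordinate of $\vz^J$ exceeds $\delta$ since $\lambda_{J-1} \leq \delta$. Thus, applying Lemma~\ref{lem:sampling} once for each side yields $H(\vz^J \vee \one_O) \geq (1-\delta)^2h(O)$.
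\end{proof}

We now replace the terms of Lemma~\ref{lem:telescope} with linear functions of $\one_O$. Sort each side in a non-increasing order of $x_u$, and let $P_u$ be the set of elements preceding $u$ in its side. Define vectors $\vg^j$ and $\vd^j$, supported on $C_{j+1}$ and $C_j$, respectively, by
\[
    g^j_u \triangleq H(\vz^j \vee \one_{\{u\}})-H(\vz^j)
    \qquad\text{and}\qquad
    d^j_u \triangleq H(\vz^j \vee \one_{P_u \cup \{u\}})-H(\vz^j \vee \one_{P_u}) \enspace,
\]
and let $\vv \triangleq \sum_{j=0}^J\vg^j-\sum_{j=1}^{J-1}\vd^j$.

Next, let $\hat\vz^j$ be the point that $\vz^j$ becomes when $\lambda_{j+1}$ is replaced with its largest possible value $\omega\lambda_j$. Our list $\mathcal{L}$ of pairs (weight, point) includes, for every $0 \leq j \leq J$, the two pairs
\[
    \Big(\frac{1}{(\omega-\delta)\lambda_j},\ \hat\vz^j\Big) \qquad\text{and}\qquad \Big(\frac{\delta}{\lambda_j},\ \vz^j\Big) \enspace.
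\]
Notice that $\vv$ does not depend on $O$, and $\mathcal{L}$ depends on neither $O$ nor $h$.

\begin{lemma} \label{lem:value}
It holds that $\bE\big[\sum_{(\gamma,\vz) \in \mathcal{L}}\gamma H(\vz)\big] \geq (1-\delta)^2h(O)-\ip{\bE[\vv]}{\one_O-\vx}$.
\end{lemma}
\begin{proof}
Submodularity within a side implies $\Delta_{C_{j+1}}(\vz^j) \leq \ip{\vg^j}{\one_O}$. It also implies $\Delta_{C_j}(\vz^j) \geq \ip{\vd^j}{\one_O}$, because when the elements of $O \cap C_j$ are added in the sorted order, the marginal of $u$ is at least $d^j_u$. Hence, by Lemma~\ref{lem:telescope},
\[
    (1-\delta)^2h(O)-\ip{\vv}{\one_O-\vx} \leq H(\vz^J)+\sum_{j=0}^J\ip{\vg^j}{\vx}-\sum_{j=1}^{J-1}\ip{\vd^j}{\vx} \enspace.
\]
We charge each term on the right hand side to a different pair of $\mathcal{L}$. The first term is at most $(\delta/\lambda_J)H(\vz^J)$ by~\eqref{eq:J}.

Consider now $1 \leq j<J$. The set $X_\theta=\{u \in C_j \mid x_u>\theta\}$ is a prefix of the sorted order, and thus,
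\[
    -\ip{\vd^j}{\vx}=\int_0^\infty [H(\vz^j)-H(\vz^j \vee \one_{X_\theta})]\,d\theta \leq \frac{\delta}{\lambda_{j-1}}H(\vz^j) \leq \frac{\delta}{\lambda_j}H(\vz^j) \enspace.
\]
The first inequality holds since the integrand never exceeds $H(\vz^j)$, and it vanishes for $\theta \geq \delta/\lambda_{j-1}$ because $\vz^j$ is then already $1$ on $X_\theta$.

Finally, fix $j \geq 0$ and condition on $\xi_1,\dotsc,\xi_j$. This determines whether $j \leq J$, the vector $\vy^j$, and the case that applies to each coordinate of $\vy^{j+1}$. Thus, $\vz^j$ is a function $\vz^j(t)$ of $t=\lambda_{j+1}$, which is uniform in $[\delta\lambda_j,\omega\lambda_j]$. For every $u \in C_{j+1}$, in both cases of the definition, $\frac{d}{dt}z^j_u=x_u(1-z^j_u)$. Moreover, $g^j_u=(1-z^j_u) \cdot \partial_uH(\vz^j)$ by multilinearity. Therefore, $\ip{\vg^j}{\vx}=\frac{d}{dt}H(\vz^j(t))$, and the conditional expectation of this term is
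\[
    \frac{H(\vz^j(\omega\lambda_j))-H(\vz^j(\delta\lambda_j))}{(\omega-\delta)\lambda_j} \leq \frac{H(\hat\vz^j)}{(\omega-\delta)\lambda_j} \enspace. \qedhere
\]
\end{proof}

It remains to bound the cost of the list. Let $\kappa \triangleq \frac{1}{\omega-\delta}+\delta \leq 3$, $\rho \triangleq \bE[\ln(1/\xi_1)]$ and
\[
    \Gamma \triangleq \kappa\bigg[\frac{1+\omega}{2}\Big(\frac{\ln(D/\delta^3)}{\rho}+2\Big)+\frac{3}{\delta^3}\bigg] \enspace.
\]
As $\delta \to 0$, we have $\kappa \to 1/\omega$ and $\rho \to \frac{1}{\omega}\int_0^\omega\ln(1/t)\,dt=1+\omega$. Consequently,
\begin{equation} \label{eq:limit}
    \lim_{\delta \to 0}\ \lim_{D \to \infty}\frac{\ln D}{\Gamma}=\lim_{\delta \to 0}\frac{2\rho}{\kappa(1+\omega)}=2\omega \enspace.
\end{equation}

\begin{lemma} \label{lem:cost}
The total weight in $\mathcal{L}$ is always at most $3\kappa/\delta^3 \leq \Gamma$, and $\bE\big[\sum_{(\gamma,\vz) \in \mathcal{L}}\gamma\vz\big] \leq \Gamma\vx+\frac{3}{D}\one_B$.
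\end{lemma}
\begin{proof}
The two pairs of index $j$ have a total weight of $\kappa/\lambda_j$. The values $1/\lambda_j$ grow by a factor of at least $1/\omega$ in every step, and so the sum of any finite set of them is at most $\frac{1}{1-\omega} \leq 3$ times the largest one. Together with~\eqref{eq:J}, this proves the first part.

Since $\vz^j \leq \hat\vz^j$, for the second part it suffices to bound $\kappa\sum_{j=0}^J\hat z^j_u/\lambda_j$ for every element $u$. We split the terms of this sum into three groups.
\begin{itemize}
    \item If $u \in B$, the term of $j=0$ is $1/D$.
    \item Every term with $\lambda_jx_u>\delta^2$ is at most $1/\lambda_j<x_u/\delta^2$. Thus, these terms add up to at most $3x_u/\delta^2$.
    \item In every other term, $\lambda_jx_u \leq \delta^2$, and if $j \geq 1$, also $\lambda_{j-1}x_u \leq \delta$. Hence, $\hat z^j_u$ is given by the exponential case of the definition. The term is then at most $x_u$ if $u \in C_j$, and at most $\omega x_u$ otherwise. Each of these two options occurs at most $(J+2)/2$ times.
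\end{itemize}
Altogether, the sum is at most $x_u[\frac{1+\omega}{2}(J+2)+3/\delta^2]+\one[u \in B]/D$. As $J$ is a bounded stopping time, Wald's identity and~\eqref{eq:J} give $\rho \cdot \bE[J]=\bE[\ln(D/\lambda_J)] \leq \ln(D/\delta^3)$, which completes the proof.
\end{proof}

The last two lemmata already imply the rounding result.

\begin{proof}[Proof of Corollary~\ref{cor:rounding}]
Let $B=\{u \mid x_u>1/2\}$, $A=N \setminus B$, $h(Z)=f(Z \sd B)$ and $x'_u=\min\{x_u,1-x_u\}$. A random set $Z$ has the marginals $\vx'$ if and only if $Z \sd B$ has the marginals $\vx$. Draw the list $\mathcal{L}$ of $\vx'$, choose each pair $(\gamma,\vz)$ with probability $\gamma/(\Gamma+3)$, and let $Z=\RSet(\vz)$. By Lemma~\ref{lem:cost}, for a large enough $D$, the overall probability $q$ that no pair is chosen is at least $1/2$. Since $\one_B/D \leq \vx'$, the same lemma shows that the chosen pairs contribute $\vx'-\vr$ to the marginals, for some $\vr \in [0,1/2]^N$. Setting $Z=\RSet(\vr/q)$ when no pair is chosen makes the marginals exactly $\vx'$.

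Now average Lemma~\ref{lem:value} over $O=S^* \sd B$, where $S^*$ is drawn from a distribution attaining $f^+(\vx)$. The linear term vanishes, and we get $\bE[h(Z)] \geq (1-\delta)^2f^+(\vx)/(\Gamma+3)$. By~\eqref{eq:limit}, the set $S=Z \sd B$ is as required when $\delta$ is small enough.
\end{proof}

\subsection{Removing the Linear Term} \label{ssc:learning}

Given an instance of \RUSM, let $B=\{u \mid \ell_u>0\}$ and $A=N \setminus B$, and let $h$ and $c$ be as in Observation~\ref{obs:flip}. Our algorithm maintains a pool of sets, which initially contains only $\varnothing$. At the end, it returns $Z \sd B$ for a set $Z$ of the pool that maximizes $h(Z)-c(Z)$.

To fill the pool, the algorithm performs the following steps for every $w \in \{c_u \mid u \in N\}$. The value $w$ is a guess for the largest cost paid by the optimal solution, and the steps use only the ground set $N_w \triangleq \{u \mid c_u \leq w\}$. We denote by $\vc$ the vector of the costs of $N_w$.
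\begin{enumerate}
    \item Add to the pool every subset of $N_w$ that differs from $B \cap N_w$ in at most one element. Let $m$ be the largest value of $h$ on these sets, and let $K \triangleq n^2m+w$. If $m=0$, move to the next $w$.
    \item Set $\vx^1=\mathbf{0}$, and do the following for $i=1,\dotsc,n^{10}$.
    \begin{enumerate}
        \item Draw the staircase of $\vx^i$, and add to the pool a sample of $\RSet(\vz)$ for every point $\vz$ of its list $\mathcal{L}$.
        \item Compute an unbiased estimate $\tilde\vv$ of its vector $\vv$ by replacing every value $H(\vz)$ in the definition of $\vv$ with a sample of $h(\RSet(\vz))$. Let $\vr^i=\tilde\vv/\Gamma-\vc$.
        \item Let $\vx^{i+1}$ be $\vx^i+\vr^i/(Kn^5)$, with every coordinate truncated to $[0,1]$.
    \end{enumerate}
\end{enumerate}
By~\eqref{eq:J}, this takes polynomial time. The last step is the online gradient ascent of Zinkevich~\cite{zinkevich}, and the next observation is its usual guarantee.

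\begin{observation} \label{obs:regret}
If $D$ is large enough, then every $O \subseteq N_w$ always obeys $n^{-10}\sum_i\ip{\vr^i}{\one_O-\vx^i} \leq K/n^4$.
\end{observation}
\begin{proof}
The values of $h$ on the subsets of $N_w$ are the values of $S \mapsto f((B \setminus N_w) \cup S)$ on these subsets. The last function is non-negative and submodular, and it is at most $m$ on sets of size at most $1$. Hence, all these values lie in $[0,nm]$. The vector $\vv$ is a signed sum of $2J \leq D \leq n$ vectors, and $\Gamma \geq 1$. Thus, $|r^i_u| \leq K$. For $o \in \{0,1\}$, we now get
\[
    (x^{i+1}_u-o)^2 \leq (x^i_u-o)^2-\frac{2r^i_u(o-x^i_u)}{Kn^5}+\frac{1}{n^{10}} \enspace.
\]
Summing over $i$ gives $\sum_i r^i_u(o-x^i_u) \leq Kn^5$, and summing over $u$ gives the observation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We may assume that $\eps<1$. Let $\alpha=(2\omega-\eps)/\ln D$, fix a set $S^*$, and let $O=S^* \sd B$. For a large enough $D$, we have $\alpha \leq 1/2 \leq \beta$. The value of the output is at least $f(B)+\ell(B)$, and so we may assume that this is less than $\alpha f(S^*)+\beta\ell(S^*)$. Since $f(B)$ and $\ell(B)$ are non-negative, this implies $O \neq \varnothing$ and
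\begin{equation} \label{eq:nontrivial}
    (1-\beta)\ell(B)+\beta c(O)<\alpha h(O) \enspace.
\end{equation}

Consider the iteration in which $w=\max_{u \in O}c_u$. We have $O \subseteq N_w$ and $h(O)>0$, which implies $m>0$. Inequality~\eqref{eq:nontrivial} also gives $w \leq c(O) \leq 2\alpha h(O) \leq h(O)$. If $m \geq 2n \cdot h(O)$, then the set attaining $m$ yields a solution of value at least $m-nw+\ell(B) \geq h(O)+\ell(B)$, which suffices since $\ell(B) \geq \max\{0,\ell(S^*)\}$. Thus, we may assume that $K \leq 3n^3h(O)$. Furthermore, \eqref{eq:nontrivial} and the definition of $D$ imply
\[
    c(B \cap N_w) \leq \min\{\ell(B),nw\} \leq 2\alpha D \cdot h(O) \enspace.
\]

Let $W$ be the largest value of $h-c$ in the final pool. Since $W \geq h(\varnothing) \geq 0$ and the total weight of a list is at most $\Gamma$, the samples of every round $i$ obey $\Gamma W \geq \sum_{(\gamma,\vz) \in \mathcal{L}}\gamma[h(\RSet(\vz))-c(\RSet(\vz))]$. Applying Lemmata~\ref{lem:value} and~\ref{lem:cost} conditioned on $\vx^i$, we get
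\[
    \bE[W] \geq \frac{(1-\delta)^2}{\Gamma}h(O)-c(O)-\frac{3c(B \cap N_w)}{\Gamma D}-\bE[\ip{\vr^i}{\one_O-\vx^i}] \enspace.
\]
By Observation~\ref{obs:regret}, the average over $i$ of the last expectation is at most $3h(O)/n \leq 3h(O)/D$. Additionally,
\[
    \ell(B)-c(O)=\ell(S^*) \geq \beta\ell(S^*)-(1-\beta)c(O) \geq \beta\ell(S^*)-h(O)/D \enspace.
\]
Combining these bounds, the expected value of the output is
\[
    \bE[W]+\ell(B) \geq \Big[\frac{(1-\delta)^2-6\alpha}{\Gamma}-\frac{4}{D}\Big]f(S^*)+\beta\ell(S^*) \enspace.
\]
By~\eqref{eq:limit}, the coefficient of $f(S^*)$ is at least $\alpha$ when $\delta$ is small enough given $\eps$, and $D$ is large enough.
\end{proof}

\appendix

\section{Determining the Constant \texorpdfstring{$\omega$}{omega}}

This appendix explains informally why both proofs arrive at the same constant. Suppose that the ratio between consecutive scales is uniform in $[0,\theta]$ for some $\theta \leq 1$. Two steps of the staircase then charge an element $u$ about $(1+1/\theta)x_u$, and they decrease the logarithm of the scale by $2(1-\ln\theta)$ in expectation. The resulting coefficient of $f$ is $\chi(\theta)/\ln D$, where
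\[
    \chi(\theta) \triangleq \frac{2\theta(1-\ln\theta)}{1+\theta} \enspace.
\]
In the hard instance, an ordinary element must be at least as valuable as a planted one, which forces $\partial_tG_0 \geq \ln(s/t)$. Integrating gives $G_0(s,\theta s) \geq \theta s(1-\ln\theta)$. Thus, a price $p$ that makes all the ordinary sets unprofitable must obey $2p \geq \chi(\theta)$ for every $\theta$, and the resulting hardness is $2p/\ln D$. The derivative of $\chi$ has the sign of $-\ln\theta-\theta$, and therefore, the maximum of $\chi$ is $\chi(\omega)=2\omega$.

\section*{AI Usage Disclosure}

The results and the text of this paper were produced by an AI model.

\end{document}
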